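\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\def\reals{{\mathbb R}}
\def\integers{{\mathbb Z}}
\def\eps{\varepsilon}
\def\bx{{\mathbf x}}
\def\dist{\operatorname{dist}}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title{Stein--Weiss inequalities for the $k$-plane transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{The transform}
Fix integers $1\le k\le n-1$ and put $m=n-k$. Let $G$ be the Grassmannian of
$k$-dimensional subspaces of $\reals^n$, with invariant probability measure $d\xi$.
Let $\Pi$ be the space of affine $k$-planes $\tau=y+\xi$, where $\xi\in G$ and
$y\in\xi^\perp$, with measure $d\tau=dy\,d\xi$. Write $|\tau|$ for the distance from
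$\tau$ to the origin. The $k$-plane transform and its transpose are
\[
Rf(\tau)=\int_\tau f,\qquad R^*g(x)=\int_G g(x+\xi)\,d\xi .
\]
Thus $R$ is the X-ray transform when $k=1$ and the Radon transform when $k=n-1$.
The basic $L^p$-improving inequality for $R$ is
\begin{equation}\label{eq:basic}
\norm{Rf}_{n+1}\le C\norm{f}_{(n+1)/(k+1)} .
\end{equation}
It is due to Oberlin and Stein \cite{OS} for $k=n-1$ and, following work of
Drury \cite{Dr1},\cite{Dr2}, to Christ \cite{Ch84} in general.

This paper determines when
\begin{equation}\label{eq:main}
\norm{U(|\tau|)\,Rf}_{L^q(\Pi)}\le C\norm{V(|x|)\,f}_{L^p(\reals^n)}
\qquad\text{for all } f\ge0,
\end{equation}
for all $n,k,p,q$ and all radial weights that are roughly constant on dyadic shells.

\subsection{Power weights}
The principal case is
\begin{equation}\label{eq:power}
\norm{|\tau|^{-\beta}Rf}_q\le C\norm{|x|^{\alpha}f}_p ,
\end{equation}
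the counterpart for $R$ of the Stein--Weiss inequality \cite{SW58} for fractional integrals.
Weighted bounds for $R$ go back to Solmon \cite{So}. For $p=q$, Rubin \cite{Ru} found the
admissible $\alpha,\beta$ and the best constant. Kumar and Ray \cite{KR} studied
\eqref{eq:power} for radial $f$. To our knowledge, the problem for general $f$ and $p\ne q$
has remained open. Its solution is expressed through the quantities
\begin{equation}\label{eq:exponents}
\sigma=k+\frac mq-\frac np,\qquad \kappa=\frac1{p'}-\frac mq,\qquad
\alpha_0=k-\frac np,\qquad \alpha_*=\max(\kappa,k\kappa).
\end{equation}

\begin{theorem}\label{thm:power}
Let $1\le p,q\le\infty$ and $\alpha,\beta\in\reals$. Then \eqref{eq:power} holds if and only if
\[
p\le q\le(k+1)p,\qquad \alpha+\beta=\sigma\ge0,\qquad \alpha>\alpha_0,\qquad \alpha\ge\alpha_* .
\]
\end{theorem}

The last condition comes from tubes and plates aligned with the origin, and does not follow
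from the others. For the exponents in \eqref{eq:basic}, for instance, $\alpha_*=0$ while
$\alpha_0=-m/(n+1)$. Most of our work goes into the case of equality $\alpha=\alpha_*$.

\subsection{Main result}
Call a measurable function $U:(0,\infty)\to(0,\infty)$ \emph{moderate} if $U(r)/U(s)$ is
bounded for $\frac12\le r/s\le2$. Powers are moderate, as are weights with different powers
at $0$ and $\infty$ and with logarithmic factors.

\begin{theorem}\label{thm:main}
Let $1\le p,q\le\infty$, and let $U,V$ be moderate. If \eqref{eq:main} holds, then
\begin{equation}\label{eq:local}
\sigma\ge0\quad\text{and}\quad q\le(k+1)p.
\end{equation}
Assume \eqref{eq:local}.

{\rm(i)} If $\alpha_*\le\alpha_0$, then \eqref{eq:main} holds if and only if it holds for all
radial $f\ge0$, and if and only if
\begin{equation}\label{eq:hardy}
\Big\|\Big(2^{jm/q}U(2^j)\sum_{i\ge j}\frac{2^{i\alpha_0}}{V(2^i)}\,a_i\Big)_{j\in\integers}
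\Big\|_{\ell^q}\le C\norm{a}_{\ell^p}
\end{equation}
for all nonnegative sequences $a$.

{\rm(ii)} If $\alpha_*>\alpha_0$, then \eqref{eq:main} holds if and only if
\begin{equation}\label{eq:pointwise}
\sup_{0<r\le s<\infty}\ r^{\sigma-\alpha_*}s^{\alpha_*}\,\frac{U(r)}{V(s)}<\infty .
\end{equation}
\end{theorem}

The weights for which the discrete Hardy inequality \eqref{eq:hardy} holds are known
explicitly; see \cite{KMP}. For $p\le q$ the criterion can be written as
\[
\sup_{r>0}\ \norm{U(|\tau|)}_{L^q(|\tau|\le r)}\,
\norm{|x|^{-m}V(|x|)^{-1}}_{L^{p'}(|x|\ge r)}<\infty .
\]
In case (ii), by contrast, no summability over scales is required.

\subsection{Three critical families}
Part (ii) rests on three families of inequalities, each of which begins at \eqref{eq:basic}.

\begin{theorem}\label{thm:critical}
For $1\le\rho<\infty$,
\begin{align}
\label{eq:crit1}
\norm{Rf}_q&\le C\norm{|x|^{k/\rho'}f}_p
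&&\text{if } (p,q)=\rho\big(\tfrac{n+1}{k+1},\,n+1\big),\\
\label{eq:crit2}
\norm{|\tau|^{-m/\rho'}Rf}_q&\le C\norm{|x|^{-m/\rho'}f}_p
&&\text{if } (p',q')=\rho\big(\tfrac{n+1}{m},\,\tfrac{n+1}{n}\big).
\end{align}
For $\frac{n+1}{k+1}\le p<\frac nk$ and $q=mp'$,
\begin{equation}\label{eq:crit3}
\int_\Pi |Rf(\tau)|^q\,|\tau|^{-m(n+1-q)}\,d\tau\le C\norm{f}_p^q .
\end{equation}
\end{theorem}

At $p=n/k$ the transform of an $L^p$ function can be identically infinite. The third family
nevertheless has an endpoint there. Put
\[
Sf(\tau)=|\tau|^mRf(\tau),\qquad d\nu(\tau)=|\tau|^{-m(n+1)}\,d\tau .
\]

\begin{theorem}\label{thm:endpoint}
$S$ maps $L^{n/k,1}(\reals^n)$ boundedly to $L^{n,\infty}(\nu)$.
\end{theorem}

Neither Lorentz index can be improved. The function $|x|^{-k}(\log|x|)^{-1}\chi_{\{|x|>2\}}$
lies in $L^{n/k,t}$ for every $t>1$ and has infinite integral over every plane. If $f$ is the
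characteristic function of the unit ball, then $\nu\{Sf>\lambda\}\sim\lambda^{-n}$ for all
small $\lambda$.

\medskip
Below, $c$ and $C$ denote positive constants depending only on the dimension, the exponents,
the weights, and constants appearing in hypotheses. The measure of a subset of $\reals^n$,
$G$, $\Pi$, or a $k$-plane is written $|\cdot|$. Functions are nonnegative.

\section{Comments}

\subsection{Mixed norms}
Christ \cite{Ch84} conjectured that $R$ maps $L^p$ to $L^q_\xi(L^t_y)$ when $p<n/k$,
$q\le mp'$ and $n/p-m/t=k$. He proved this for $p\le(n+1)/(k+1)$, and in full for $k\ge n/2$.
Where the conjecture is known, \eqref{eq:crit3} can be deduced from it by real interpolation
and H\"older's inequality in Lorentz spaces. For $k=1$ the conjecture implies the Kakeya
maximal conjecture, and its endpoint $p=n$ fails even in restricted weak type because of
Besicovitch sets. We use no mixed norm or Kakeya estimate, and Theorem~\ref{thm:endpoint}
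holds for every $k$.

\subsection{Method}
A difficulty at the critical exponents is that infinitely many pairs of scales $(|x|,|\tau|)$
contribute equally. We separate them by means of the volume of a typical $k$-simplex with
vertices in a given set, a quantity that is insensitive to the position of the origin.
Proposition~\ref{prop:moving} and Lemma~\ref{lemma:trilinear} are two forms of this idea,
and are the main new steps.

Several other ingredients are known, and are proved here in the forms we need. The use of the
Blaschke--Petkantschin formula to estimate $R$ is due to Drury \cite{Dr1},\cite{Dr2}.
Lemma~\ref{lemma:first} and Corollary~\ref{cor:lorentz} follow \cite{Ch84}. Sharper relatives
of Lemma~\ref{lemma:sublevel} appear in \cite{Ch84},\cite{Gr}. From \cite{ChQ} we take two
techniques: bounding an average determinant from below after normalizing by a convex body,
and passing from sets to functions by showing that one set cannot interact strongly with two
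sets of very different measures.

\subsection{The sphere}
Write $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\langle\tau\rangle=(1+|\tau|^2)^{1/2}$.
Let $\phi$ be even on $S^n$, and put
$f(x)=\langle x\rangle^{-k-1}\phi\big((x,1)/\langle x\rangle\big)$. The integral of $\phi$
over the great $k$-sphere corresponding to $\tau$ is $2\langle\tau\rangle Rf(\tau)$, and the
invariant measures become multiples of $\langle x\rangle^{-n-1}dx$ and
$\langle\tau\rangle^{-n-1}d\tau$. Theorem~\ref{thm:main} therefore also characterizes the
$L^p\to L^q$ inequalities for the totally geodesic Funk transform, for zonal weights with power
behavior at the poles and the equator. We do not address best constants in either setting.

\section{Two bounds for determinants}

For $x_0,\dots,x_k\in\reals^n$ let $[x_0,\dots,x_k]$ be $k!$ times the $k$-dimensional volume
of their convex hull. The Blaschke--Petkantschin formula \cite[Theorem~7.2.1]{ScW} says that
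for every $y\in\reals^n$ and every Borel function $\Phi\ge0$ of $\bx=(x_1,\dots,x_k)$,
\begin{equation}\label{eq:BP}
\int_{(\reals^n)^k}\Phi(\bx)\,d\bx
=c_{n,k}\int_G\int_{(y+\xi)^k}\Phi(\bx)\,[y,\bx]^m\,d\bx\,d\xi .
\end{equation}
Integration in $y$ gives, for functions of $k+1$ points,
\begin{equation}\label{eq:BPaffine}
\int_{(\reals^n)^{k+1}}\Phi
=c_{n,k}\int_\Pi\int_{\tau^{k+1}}\Phi\cdot[x_0,\dots,x_k]^m\,dx_0\cdots dx_k\,d\tau .
\end{equation}

\begin{lemma}\label{lemma:sublevel}
Let $X$ be a subset of a $k$-plane with $0<|X|<\infty$. For all $y\in\reals^n$ and $\eps>0$,
\[
\big|\{\bx\in X^k:[y,\bx]\le\eps|X|\}\big|\le C\eps^{2^{1-k}}|X|^k .
\]
\end{lemma}

\begin{proof}
Orthogonal projection onto the plane does not increase $[y,\bx]$. So we may take the plane to
be $\reals^k$ and $y=0$. We show by induction that if a measure $\mu$ on $\reals^k$ has mass
at most $1$ and density at most $M$, then
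\begin{equation}\label{eq:sublevel}
\mu^{\otimes k}\{|\det(x_1,\dots,x_k)|\le\delta\}\le C_k(M\delta)^{2^{1-k}} .
\end{equation}
The lemma is the case $d\mu=|X|^{-1}\chi_X\,dx$.

For $k=1$ this is clear. Let $k\ge2$. We may suppose that $\theta=(M\delta)^{1/2}\le1$.
Write $x=(x',t)\in\reals^{k-1}\times\reals$, and let $\omega(x')$ be the marginal density of
$\mu$. At the cost of a factor $k$, consider only tuples with $\omega(x_l')\le\omega(x_k')$
for all $l$. Fix $x_k'$ with $\lambda=\omega(x_k')\in(0,\infty)$.

Apply the inductive hypothesis to the density $\omega\chi_{\{\omega\le\lambda\}}$. It shows that
the admissible $(x_1,\dots,x_{k-1})$ with $|\det(x_1',\dots,x_{k-1}')|\le\theta/\lambda$ have
measure at most $C\theta^{2^{2-k}}$. For the others, the full determinant is an affine function
of $t_k$ with slope at least $\theta/\lambda$ in absolute value. This confines $t_k$ to an
interval of length $2\delta\lambda/\theta$. The conditional density of $t_k$ is at most
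$M/\lambda$, so the interval has conditional probability at most $2\theta$.
Integrating in $x_k'$ gives \eqref{eq:sublevel}.
\end{proof}

In particular $\int_{X^k}[y,\bx]^m\,d\bx\ge c|X|^n$. With \eqref{eq:BP} this yields the
inequality of Busemann and Straus \cite{BS}, up to the constant:
\begin{equation}\label{eq:busemann}
\int_G R\chi_E(y+\xi)^n\,d\xi\le C|E|^k\qquad\text{for all } y\in\reals^n .
\end{equation}
Here and below it suffices to consider bounded Borel sets $E\subset\reals^n$, by monotone
convergence.

\begin{lemma}\label{lemma:ellipsoid}
Let $\mu$ be a nonzero measure on $\reals^k$ with bounded, compactly supported density.
There is an invertible linear map $T$ such that
\[
\int|Tx|^m\,d\mu(x)\le C,\qquad
\int|\det(x_1,\dots,x_k)|^m\,d\mu^{\otimes k}\ge|\det T|^{-m} .
\]
\end{lemma}

\begin{proof}
The expression $(\int|\langle x,e\rangle|^m d\mu)^{1/m}$ is a norm in $e$. By John's theorem
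there is $T$ with $1\le\int|\langle Tx,e\rangle|^m d\mu\le k^{m/2}$ for all unit vectors $e$.
The first claim follows. For the second, $|\det(Tx_1,\dots,Tx_k)|$ is the product over $l$ of
the distances from $Tx_l$ to the span of $Tx_1,\dots,Tx_{l-1}$. The $l$-th factor is at least
$|\langle Tx_l,e\rangle|$ for any unit vector $e$ orthogonal to that span. Integrate
successively in $x_k,x_{k-1},\dots,x_1$.
\end{proof}

\section{Moving centers}

Inequality \eqref{eq:busemann} controls a sum over all dyadic sizes of the sections through one
point. It remains true when each size is allowed a point of its own.

\begin{proposition}\label{prop:moving}
For $j\in\integers$ let $y_j\in\reals^n$ be arbitrary, and let $0<\lambda_{j+1}\le\lambda_j/2$.
Then
\[
\sum_j\lambda_j^n\,\big|\{\xi\in G:R\chi_E(y_j+\xi)>\lambda_j\}\big|\le C|E|^k .
\]
\end{proposition}

\begin{proof}
We may restrict all indices to a finite range. Let $\Xi_j$ be the $j$-th set in the sum.
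For a small constant $\eps$, say that $j$ is \emph{active} at $\bx\in(\reals^n)^k$ if
\[
[y_i,\bx]\ge\eps\,2^{-|i-j|/2}\lambda_j\quad\text{for all } i .
\]
Put $w_j(\bx)=(\lambda_j/[y_j,\bx])^m$ if $j$ is active at $\bx$, and $w_j(\bx)=0$ otherwise.

Let $\xi\in\Xi_j$ and $X=E\cap(y_j+\xi)$, so that $|X|>\lambda_j$. Apply
Lemma~\ref{lemma:sublevel} with each of the points $y_i$. The proportion of $X^k$ on which $j$
is not active is at most $C\sum_i(\eps2^{-|i-j|/2})^{2^{1-k}}$. Fix $\eps$ so that this is at
most $\frac12$. Then
\[
\int_{X^k}w_j(\bx)\,[y_j,\bx]^m\,d\bx\ge\tfrac12\lambda_j^m|X|^k\ge\tfrac12\lambda_j^n ,
\]
and \eqref{eq:BP} gives $\lambda_j^n|\Xi_j|\le C\int_{E^k}w_j$.

It remains to see that $\sum_jw_j\le C$. Fix $\bx$, and let $i$ be the least index active at
$\bx$, if there is one. Because $i$ is active, every $j\ge i$ satisfies
\[
[y_j,\bx]\ge\eps\,2^{-(j-i)/2}\lambda_i\ge\eps\,2^{(j-i)/2}\lambda_j .
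\]
Hence $w_j(\bx)\le\eps^{-m}2^{-m(j-i)/2}$, and the sum over $j\ge i$ is bounded.
\end{proof}

A plane with $|\tau|\le r$ meets the ball $\{|y|\le2r\}$ in measure at least $cr^k$. So for
any $h\ge0$ on $\Pi$,
\begin{equation}\label{eq:center}
\int_{|\tau|\le r}h\,d\tau\le Cr^{-k}\int_{|y|\le2r}R^*h(y)\,dy
\le Cr^m\sup_{|y|\le2r}\int_Gh(y+\xi)\,d\xi .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:endpoint}]
Since $L^{n,\infty}$ is normable, it suffices to show that
$\nu\{S\chi_E>\lambda\}\le C\lambda^{-n}|E|^k$. Put $\lambda_j=2^{-jm}\lambda$.
If $2^{j-1}<|\tau|\le2^j$ and $S\chi_E(\tau)>\lambda$, then $R\chi_E(\tau)>\lambda_j$.
By \eqref{eq:center} there is a point $y_j$ such that the set of these planes has
$d\tau$-measure at most $C2^{jm}|\Xi_j|$, with $\Xi_j$ as above. Therefore
\[
\nu\{S\chi_E>\lambda\}\le C\sum_j2^{-jmn}|\Xi_j|
=C\lambda^{-n}\sum_j\lambda_j^n|\Xi_j|\le C\lambda^{-n}|E|^k .\qedhere
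\]
\end{proof}

\section{From sets to functions}

We use a standard decomposition; compare \cite[Lemma~5.1]{KT}. Let $1\le p,t<\infty$, and let
$f\in L^{p,t}$ have decreasing rearrangement $f^*$. For $a\in\integers$ put
$E_a=\{f>f^*(2^a)\}$ and $c_a=2^{a/p}f^*(2^{a-1})$. Then
\begin{equation}\label{eq:atoms}
f\le\sum_ac_a2^{-a/p}\chi_{E_a}\ \text{ a.e.},\qquad |E_a|\le2^a,\qquad
\norm{c}_{\ell^t}\le C\norm{f}_{L^{p,t}} .
\end{equation}
The same decomposition applies on $\Pi$.

\begin{lemma}\label{lemma:sum}
Let $1\le t<\infty$ and $\eps>0$. Suppose that
$\norm{\min(\phi_a,\phi_b)}_t\le C2^{-\eps|a-b|}$ for all $a,b\in\integers$. Then
$\norm{\sum_ac_a\phi_a}_t\le C\norm{c}_{\ell^t}$ for all nonnegative sequences $c$.
\end{lemma}

\begin{proof}
Choose an integer $N\ge\max(t,2)$. Then
\[
\int\Big(\sum_ac_a\phi_a\Big)^t\le\sum_{a_1,\dots,a_N}\int\prod_{l=1}^N(c_{a_l}\phi_{a_l})^{t/N}.
\]
Let $a,b$ be the least and greatest entries of a tuple. Use
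$\phi_a\phi_b\le\min(\phi_a,\phi_b)(\phi_a+\phi_b)$, H\"older's inequality, and the hypothesis,
which includes $\norm{\phi_a}_t\le C$. The corresponding term is at most
$C2^{-\eps t(b-a)/N}\sum_lc_{a_l}^t$. There are at most $(2d+1)^{N-1}$ tuples with $b-a=d$ and
a prescribed $l$-th entry. Summing over $d$ finishes the proof.
\end{proof}

\begin{lemma}\label{lemma:first}
Let $E_a\subset\reals^n$ satisfy $|E_a|\le2^a$, and put $\phi_a=2^{-a(k+1)/(n+1)}R\chi_{E_a}$.
Then $\norm{\min(\phi_a,\phi_b)}_{n+1}\le C2^{-\eps|a-b|}$, where $\eps=m/(n+1)^2$.
\end{lemma}

\begin{proof}
Integrating \eqref{eq:busemann} over $y\in E'$ gives
$\int(R\chi_E)^nR\chi_{E'}\le C|E|^k|E'|$. Hence for $b\le a$,
\[
\int\min(\phi_a,\phi_b)^{n+1}\le\int\phi_a^n\phi_b\le C2^{-(a-b)m/(n+1)} .\qedhere
\]
\end{proof}

Put $P=(n+1)/m$, the exponent conjugate to $(n+1)/(k+1)$. The two lemmas, \eqref{eq:atoms},
and duality give Christ's refinement of \eqref{eq:basic}.

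\begin{corollary}\label{cor:lorentz}
$R$ maps $L^{(n+1)/(k+1),\,n+1}$ to $L^{n+1}$, and $R^*$ maps $L^{(n+1)/n}$ to
$L^{P,\,(n+1)/n}$.
\end{corollary}

\section{A trilinear bound for the transpose}

We need the analogue of Lemma~\ref{lemma:first} for $R^*$. We show that if a set $E$ interacts
strongly with a large family of planes, then a substantial part of $E$ lies in a box all of
whose $k$-dimensional sections are small. That part cannot interact strongly with a much
smaller family.

\begin{lemma}\label{lemma:trilinear}
There is $N=N(n,k)$ with the following property. Let $E\subset\reals^n$ be bounded with
$|E|>0$, and let $A,A',\eta>0$. Let $F,F'\subset\Pi$ satisfy $|F|\le A$ and $|F'|\le A'$.
Suppose that at every point of $E$,
\[
R^*\chi_F\ge\eta\,A^{n/(n+1)}|E|^{-1/P}\quad\text{and}\quad
R^*\chi_{F'}\ge\eta\,(A')^{n/(n+1)}|E|^{-1/P}.
\]
Then $A\le C\eta^{-N}A'$.
\end{lemma}

\begin{proof}
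Dilation by $s$ multiplies measures in $\reals^n$ by $s^n$ and measures in $\Pi$ by $s^m$.
It preserves both hypotheses and conclusion, so assume $|E|=1$. Put $\ell=A^{-1/(n+1)}$ and
$\ell'=(A')^{-1/(n+1)}$. The hypotheses now say that $R^*\chi_F\ge\eta A\ell$ and
$R^*\chi_{F'}\ge\eta A'\ell'$ on $E$.

\emph{Many simplices in $E$ are small.}
Let $F_1=\{\tau\in F:R\chi_E(\tau)\ge\eta\ell/2\}$. Since $\int_FR\chi_E\ge\eta A\ell$, we have
$\int_{F_1}R\chi_E\ge\eta A\ell/2$. Consequently
\[
\int_{F_1}(R\chi_E)^{k+1}\ge c\eta^{k+1}A\ell^{k+1}=c\eta^{k+1}\ell^{-m}.
\]
Write $\Delta=[x_0,\dots,x_k]$. By Lemma~\ref{lemma:sublevel} there is $c_1>0$ such that for
each $\tau\in F_1$, the inequality $\Delta\ge c_1\eta\ell$ holds on at least half of
$(E\cap\tau)^{k+1}$. Thus \eqref{eq:BPaffine} gives
\[
\int_{E^{k+1}}\Delta^{-m}\chi_{\{\Delta\ge c_1\eta\ell\}}\ge c\eta^{k+1}\ell^{-m}.
\]
Tuples with $\Delta>\Lambda\ell$ contribute at most $(\Lambda\ell)^{-m}$. This is at most half of
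the lower bound if $\Lambda=C\eta^{-(k+1)/m}$ with $C$ large. The integrand never exceeds
$(c_1\eta\ell)^{-m}$, so
\begin{equation}\label{eq:many}
\big|\{(x_0,\dots,x_k)\in E^{k+1}:0<\Delta\le\Lambda\ell\}\big|\ge c\eta^{n+1}.
\end{equation}

\emph{A part of $E$ lies in a box.}
Let $L_l$ be the affine span of $x_0,\dots,x_l$, and let $h_l=\dist(x_l,L_{l-1})$, so that
$\Delta=h_1\cdots h_k$. Call a tuple \emph{ordered} if $\dist(x_i,L_{l-1})\le h_l$ whenever
$1\le l\le i\le k$. For such a tuple $h_1\ge\dots\ge h_k$. Every tuple can be ordered by a
permutation, and $\Delta$ is symmetric. So \eqref{eq:many} remains true for ordered tuples, with
a smaller $c$. By Fubini's theorem there are $x_0,\dots,x_{k-1}$ and a set $E_1\subset E$ with
\[
|E_1|\ge c\eta^{n+1},
\]
such that each $x_k\in E_1$ completes an ordered tuple with $0<\Delta\le\Lambda\ell$.

The numbers $h_1,\dots,h_{k-1}$ are now fixed. Put
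$h=\min\big(h_{k-1},\,\Lambda\ell/(h_1\cdots h_{k-1})\big)$, or $h=\Lambda\ell$ if $k=1$.
Choose orthonormal coordinates centered at $x_0$ in which $L_l$ is spanned by the first $l$ axes
for each $l<k$. For $x_k\in E_1$, the $l$-th coordinate is at most $h_l$ in absolute value if
$l<k$, and at most $h_k\le h$ if $l\ge k$. So $E_1$ lies in a box with half-sides
$h_1\ge\dots\ge h_{k-1}\ge h=\dots=h$.

Every $k$-plane projects onto some coordinate $k$-plane with Jacobian at least
$\binom nk^{-1/2}$. It follows that
\[
R\chi_{E_1}(\tau)\le Ch_1\cdots h_{k-1}h\le C\Lambda\ell\qquad\text{for every }\tau\in\Pi .
\]

\emph{Testing against the second family.}
We now have
\[
\eta A'\ell'\,|E_1|\le\int_{E_1}R^*\chi_{F'}=\int_{F'}R\chi_{E_1}\le CA'\Lambda\ell .
\]
Therefore $(A/A')^{1/(n+1)}=\ell'/\ell\le C\eta^{-n-2-(k+1)/m}$.
\end{proof}

\begin{lemma}\label{lemma:second}
Let $F_a\subset\Pi$ satisfy $|F_a|\le2^a$, and put $\psi_a=2^{-an/(n+1)}R^*\chi_{F_a}$. Then
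$\norm{\min(\psi_a,\psi_b)}_P\le C2^{-\eps|a-b|}$ for some $\eps=\eps(n,k)>0$.
\end{lemma}

\begin{proof}
Let $a\ge b$ and $u=\min(\psi_a,\psi_b)$. If $E$ is a bounded subset of $\{u>\lambda\}$ of
positive measure, then Lemma~\ref{lemma:trilinear} applies with $A=2^a$, $A'=2^b$ and
$\eta=\lambda|E|^{1/P}$. Hence $\norm{u}_{L^{P,\infty}}\le C2^{-(a-b)/N}$.
Corollary~\ref{cor:lorentz} gives $\norm{u}_{L^{P,t}}\le C$ for $t=(n+1)/n$. Since $t<P$,
\[
\norm{u}_P\le C\norm{u}_{L^{P,t}}^{t/P}\norm{u}_{L^{P,\infty}}^{1-t/P}\le C2^{-\eps(a-b)}.
\qedhere
\]
\end{proof}

\section{The critical inequalities}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
For $\rho=1$, both \eqref{eq:crit1} and \eqref{eq:crit2} are \eqref{eq:basic}. Let $\rho>1$.
A function $w$ with $|\{w>\lambda\}|\le C\lambda^{-\rho'}$ for all $\lambda>0$ satisfies
$\int_Xw\le C|X|^{1/\rho}$ for every set $X$. This applies to $|x|^{-k/\rho'}$ on any $k$-plane.
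It also applies to $\xi\mapsto(|x|/|x+\xi|)^{m/\rho'}$ on $G$, because
$|x+\xi|=\dist(x,\xi)$ and
\begin{equation}\label{eq:angle}
|\{\xi\in G:\dist(x,\xi)\le\delta|x|\}|\le C\delta^m\qquad(x\ne0).
\end{equation}
Thus for all $E\subset\reals^n$ and $F\subset\Pi$,
\begin{align}
\label{eq:pt1}
R(|x|^{-k/\rho'}\chi_E)&\le C(R\chi_E)^{1/\rho},\\
\label{eq:pt2}
|x|^{m/\rho'}R^*(|\tau|^{-m/\rho'}\chi_F)&\le C(R^*\chi_F)^{1/\rho}.
\end{align}

Take $p,q$ as in \eqref{eq:crit1}, and decompose $f\in L^p$ by \eqref{eq:atoms}.
By \eqref{eq:pt1}, $R(|x|^{-k/\rho'}f)\le C\sum_ac_a\phi_a^{1/\rho}$.
By Lemma~\ref{lemma:first}, the functions $\phi_a^{1/\rho}$ satisfy the hypothesis of
Lemma~\ref{lemma:sum} with $t=\rho(n+1)=q$. Since $p\le q$,
\[
\norm{R(|x|^{-k/\rho'}f)}_q\le C\norm{c}_{\ell^q}\le C\norm{c}_{\ell^p}\le C\norm{f}_p .
\]
This is \eqref{eq:crit1}.

Take $p,q$ as in \eqref{eq:crit2}, and decompose $g\in L^{q'}(\Pi)$ in the same way.
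Now \eqref{eq:pt2}, Lemma~\ref{lemma:second}, and Lemma~\ref{lemma:sum} with $t=\rho P=p'$ give
\[
\norm{|x|^{m/\rho'}R^*(|\tau|^{-m/\rho'}g)}_{p'}
\le C\Big\|\sum_ac_a\psi_a^{1/\rho}\Big\|_{p'}\le C\norm{c}_{\ell^{p'}}\le C\norm{g}_{q'},
\]
since $q'\le p'$. This is the dual of \eqref{eq:crit2}.

Finally, \eqref{eq:basic} says that $S$ maps $L^{(n+1)/(k+1)}$ to $L^{n+1}(\nu)$.
Interpolate with Theorem~\ref{thm:endpoint} by the off-diagonal Marcinkiewicz theorem
\cite[Chapter~V]{SWbook}. The intermediate exponents satisfy $q=mp'$ and $p\le q$, so $S$ maps
$L^p$ to $L^q(\nu)$. This is \eqref{eq:crit3}.
\end{proof}

In the plane with coordinates $(1/p,1/q)$, mark the points
\[
O=(0,0),\qquad I=(1,1),\qquad B=\big(\tfrac kn,\tfrac1n\big),\qquad
D=\big(\tfrac{k+1}{n+1},\tfrac1{n+1}\big).
\]
The lines joining them have the equations
\begin{gather*}
OD:\ 1/p=(k+1)/q,\qquad ID:\ \sigma=0,\qquad BD:\ \kappa=0,\\
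OB:\ k\kappa=\alpha_0,\qquad IB:\ \kappa=\alpha_0 .
\end{gather*}

\begin{corollary}\label{cor:outer}
If \eqref{eq:local} holds and $\alpha_*>\alpha_0$, then $p<q$, and \eqref{eq:power} holds with
$\alpha=\alpha_*$ and $\beta=\sigma-\alpha_*$.
\end{corollary}

\begin{proof}
If $\kappa\ge0$, then $\alpha_*=k\kappa$, and $(1/p,1/q)$ lies in the closed triangle $OBD$ but
not on the side $OB$. If $\kappa\le0$, then $\alpha_*=\kappa$, and the point lies in the closed
triangle $IBD$ but not on $IB$. In either case $p<q$.

For the exponents in \eqref{eq:crit1}, \eqref{eq:crit2}, \eqref{eq:crit3}, the pair
$(\alpha_*,\sigma-\alpha_*)$ equals, respectively,
\[
(k/\rho',\,0),\qquad(-m/\rho',\,m/\rho'),\qquad\big(0,\,m(n+1-q)/q\big).
\]
So Theorem~\ref{thm:critical} is the assertion on the segments $OD$, $ID$, $BD$, with the points
$O,I,B$ removed. Through any other point of the first triangle draw the parallel to $OB$, and
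through any other point of the second draw the parallel to $IB$. It meets two of these segments.
Since $\alpha_*$ and $\sigma$ are affine on each triangle, interpolation with change of weights
completes the proof. As $R$ is positive, this interpolation is just H\"older's inequality for the
associated bilinear form.
\end{proof}

\section{A bound for one pair of scales}

\begin{lemma}\label{lemma:block}
Suppose that $\alpha_*\le\alpha_0$. If $0<r\le s$ and $f$ is supported in $\{s/2\le|x|\le s\}$,
then
\begin{equation}\label{eq:block}
\norm{Rf}_{L^q(|\tau|\le r)}\le Cr^{m/q}s^{\alpha_0}\norm{f}_p .
\end{equation}
\end{lemma}

\begin{proof}
By dilation take $s=1$. The exponents in question form the convex hull of $O$, $(0,1)$, $I$ and
$B$, so it suffices to treat these four points. At the first two use $Rf\le C\norm{f}_\infty$.
At $I$ use \eqref{eq:angle}, which gives $R^*\chi_{\{|\tau|\le r\}}\le Cr^m$ on the support of $f$.

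Consider $B$, where $(p,q)=(n/k,n)$. If $r\ge\frac18$, then \eqref{eq:block} follows from
\eqref{eq:basic} and H\"older's inequality. If $r<\frac18$, then by \eqref{eq:center} and a
translation it suffices to prove that
\begin{equation}\label{eq:annulus}
\int_GRf(\xi)^n\,d\xi\le C\norm{f}_{n/k}^n
\end{equation}
for bounded $f$ supported in $\{\frac14\le|x|\le2\}$.

Fix $\xi$ with $Rf(\xi)>0$, identify it with $\reals^k$, and apply Lemma~\ref{lemma:ellipsoid}
to $d\mu=f^{n/k}dx$. In polar coordinates, the integral of $|Tx|^{-k}$ over the annulus is a
constant multiple of the volume of $\{|Tx|\le1\}$. So H\"older's inequality gives
\[
Rf(\xi)\le\Big(\int_\xi f^{n/k}|Tx|^m\Big)^{k/n}
\Big(\int_{1/4\le|x|\le2}|Tx|^{-k}\Big)^{m/n}\le C|\det T|^{-m/n}.
\]
By the second conclusion of Lemma~\ref{lemma:ellipsoid},
\[
Rf(\xi)^n\le C\int_{\xi^k}\prod_{l=1}^kf(x_l)^{n/k}\,[0,\bx]^m\,d\bx .
\]
Integrating over $\xi$ and using \eqref{eq:BP} yields \eqref{eq:annulus}.
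\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and \ref{thm:power}}

\subsection{Sufficiency}
Suppose that $\alpha_*\le\alpha_0$ and that \eqref{eq:hardy} holds. Let $f_i$ be the restriction
of $f$ to $\{2^{i-1}<|x|\le2^i\}$, and put $a_i=V(2^i)\norm{f_i}_p$. Then
$\norm{a}_{\ell^p}\le C\norm{Vf}_p$. On $\Pi_j=\{2^{j-1}<|\tau|\le2^j\}$ we have $Rf_i=0$ for
$i<j$. So Lemma~\ref{lemma:block} gives
\[
\norm{U\,Rf}_{L^q(\Pi_j)}\le C2^{jm/q}U(2^j)\sum_{i\ge j}\frac{2^{i\alpha_0}}{V(2^i)}\,a_i ,
\]
and \eqref{eq:main} follows.

Suppose instead that $\alpha_*>\alpha_0$ and that \eqref{eq:local} and \eqref{eq:pointwise}
hold. Since $|\tau|\le|x|$ for $x\in\tau$,
\[
U(|\tau|)Rf(\tau)\le C|\tau|^{\alpha_*-\sigma}R(|x|^{-\alpha_*}Vf)(\tau).
\]
Now \eqref{eq:main} follows from Corollary~\ref{cor:outer}.

\subsection{Necessity}
Write $x=(x',x'')\in\reals^k\times\reals^m$, and let $\tau(b,M)$ be the graph $x''=b+Mx'$.
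For bounded matrices $M$ we have $d\tau\sim db\,dM$ and $|\tau(b,M)|\sim|b|$. Let $e$ be a unit
vector in $\reals^m$.

\emph{Small balls and plates.}
Let $\delta$ be small. If $f$ is the characteristic function of the ball of radius $\delta$
about $(0,e)$, then $Rf\ge c\delta^k$ on the planes with $|b-e|\le\delta/2$ and $\norm{M}\le1$.
If $f$ is the characteristic function of $\{|x'|\le1,\ |x''-e|\le\delta\}$, then $Rf\ge c$ on the
planes with $|b-e|\le\delta/2$ and $\norm{M}\le\delta/2$. In both examples the weights are
comparable to constants. So \eqref{eq:main} implies $\delta^{k+m/q}\le C\delta^{n/p}$ and
$\delta^{m(k+1)/q}\le C\delta^{m/p}$. Letting $\delta\to0$ gives \eqref{eq:local}.

\emph{Radial functions.}
Let $f$ equal $a_i2^{-in/p}V(2^i)^{-1}$ on $\{2^i<|x|\le2^{i+1}\}$, so that
$\norm{Vf}_p\sim\norm{a}_{\ell^p}$. A plane in $\Pi_j$ meets the $i$-th of these shells in measure
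at least $c2^{ik}$ whenever $i\ge j$. Also $|\Pi_j|\sim2^{jm}$. Hence \eqref{eq:main} for radial
functions implies \eqref{eq:hardy}.

\emph{Tubes and plates aligned with the origin.}
Let $0<r\le s$ and $l\in\{1,k\}$, and let $f$ be the characteristic function of
$[s,2s]^l\times[-r,r]^{n-l}$. On this set $|x|\sim s$. Fix a small constant $c_0$. Consider the
planes $\tau(b,M)$ such that $c_0r\le|b|\le2c_0r$, the first $l$ columns of $M$ have length at
most $c_0r/s$, and the remaining columns have length at most $c_0$. They satisfy $|\tau|\sim r$
and $Rf(\tau)\ge s^lr^{k-l}$, and they form a set of measure comparable to $r^m(r/s)^{ml}$.
Thus \eqref{eq:main} implies
\[
U(r)\,s^lr^{k-l}\,r^{m/q}(r/s)^{ml/q}\le CV(s)\,(s^lr^{n-l})^{1/p},
\]
that is, $r^{\sigma-l\kappa}s^{l\kappa}U(r)\le CV(s)$. For one of the two values of $l$ this is
\eqref{eq:pointwise}. Theorem~\ref{thm:main} is proved. \qed

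\subsection{Power weights}
Take $U(r)=r^{-\beta}$ and $V(s)=s^\alpha$. Dilation shows that $\alpha+\beta=\sigma$ is necessary
for \eqref{eq:power}, and \eqref{eq:local} is necessary by Theorem~\ref{thm:main}. Assume both.

Suppose that $\alpha_*\le\alpha_0$. Then \eqref{eq:hardy} asserts that the matrix
$2^{-(i-j)(\alpha-\alpha_0)}\chi_{\{i\ge j\}}$ maps $\ell^p$ to $\ell^q$. Since \eqref{eq:local}
excludes $(p,q)=(1,\infty)$, this holds exactly when $p\le q$ and $\alpha>\alpha_0$.
The condition $\alpha\ge\alpha_*$ is then automatic.

Suppose that $\alpha_*>\alpha_0$. Then \eqref{eq:pointwise} asserts that
$(r/s)^{\alpha-\alpha_*}$ is bounded for $r\le s$, which means $\alpha\ge\alpha_*$. This implies
$\alpha>\alpha_0$, and $p<q$ holds by Corollary~\ref{cor:outer}.
Theorem~\ref{thm:power} is proved. \qed

\begin{thebibliography}{99}

\bibitem{BS} H.~Busemann and E.~G.~Straus, \emph{Area and normality},
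Pacific J. Math. \textbf{10} (1960), 35--72.

\bibitem{Ch84} M.~Christ, \emph{Estimates for the $k$-plane transform},
Indiana Univ. Math. J. \textbf{33} (1984), 891--910.

\bibitem{ChQ} M.~Christ, \emph{Quasiextremals for a Radon-like transform},
arXiv preprint, 2011.

\bibitem{Dr1} S.~W.~Drury, \emph{$L^p$ estimates for the X-ray transform},
Illinois J. Math. \textbf{27} (1983), 125--129.

\bibitem{Dr2} S.~W.~Drury, \emph{Generalizations of Riesz potentials and $L^p$ estimates for
certain $k$-plane transforms}, Illinois J. Math. \textbf{28} (1984), 495--512.

\bibitem{Gr} P.~T.~Gressman, \emph{On multilinear determinant functionals},
Proc. Amer. Math. Soc. \textbf{139} (2011), 2473--2484.

\bibitem{KT} M.~Keel and T.~Tao, \emph{Endpoint Strichartz estimates},
Amer. J. Math. \textbf{120} (1998), 955--980.

\bibitem{KMP} A.~Kufner, L.~Maligranda, and L.-E.~Persson, \emph{The Hardy Inequality: About its
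History and Some Related Results}, Vydavatelsk\'y Servis, Plze\v{n}, 2007.

\bibitem{KR} A.~Kumar and S.~K.~Ray, \emph{Weighted estimates for the $k$-plane transform of
radial functions on Euclidean spaces}, Israel J. Math. \textbf{188} (2012), 25--56.

\bibitem{OS} D.~M.~Oberlin and E.~M.~Stein, \emph{Mapping properties of the Radon transform},
Indiana Univ. Math. J. \textbf{31} (1982), 641--650.

\bibitem{Ru} B.~Rubin, \emph{Weighted norm inequalities for $k$-plane transforms},
Proc. Amer. Math. Soc. \textbf{142} (2014), 3455--3467.

\bibitem{ScW} R.~Schneider and W.~Weil, \emph{Stochastic and Integral Geometry},
Springer, Berlin, 2008.

\bibitem{So} D.~C.~Solmon, \emph{A note on $k$-plane integral transforms},
J. Math. Anal. Appl. \textbf{71} (1979), 351--358.

\bibitem{SW58} E.~M.~Stein and G.~Weiss, \emph{Fractional integrals on $n$-dimensional Euclidean
space}, J. Math. Mech. \textbf{7} (1958), 503--514.

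\bibitem{SWbook} E.~M.~Stein and G.~Weiss, \emph{Introduction to Fourier Analysis on Euclidean
Spaces}, Princeton University Press, 1971.

\end{thebibliography}

\end{document}
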